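\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\hlie}[1]{\hat{\mathfrak{#1}}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Weyl Modules over Arbitrary Rings]{Weyl Modules for Hyper Loop Algebras and\\ Quantum Affine Algebras over Arbitrary Rings}
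\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small
\begin{minipage}{350pt}
{\bf Abstract:} We prove that the global Weyl modules of a quantum affine algebra of any type, defined by generators and relations over $\mathbb Z[q,q^{-1}]$, have no torsion. It follows that over every commutative ring, and for every value of $q$, the local Weyl modules are free of the generic rank. At $q=1$ this proves the conjecture of Jakeli\'c and Moura on hyper loop algebras in all types and all characteristics. We also construct canonical bases of the graded Weyl modules, give a presentation of the integral generalized affine $q$-Schur algebras, and compute all extension groups from a Weyl module to a dual Weyl module. The analogue of the conjecture for two loop variables fails in every positive characteristic.
\end{minipage}}

\section*{Introduction}

Let $\lie g$ be a complex finite-dimensional simple Lie algebra and let $\mathbb F$ be an algebraically closed field of characteristic $p>0$. The universal finite-dimensional highest-weight modules of the hyperalgebra $U(\lie g)_{\mathbb F}$ are defined by generators and relations, and a basic theorem says that they are reductions modulo $p$ of the simple $\lie g$-modules. In other words, the modules with the same presentation over $\mathbb Z$ have no torsion.

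Chari and Pressley \cite{CP} introduced the corresponding universal modules for the loop algebra $\tlie g=\lie g\otimes\mathbb C[t,t^{-1}]$ and its quantization. They are now called local Weyl modules, and their dimensions are known \cite{BN,FoL,Nao}. Jakeli\'c and Moura \cite{JM} defined Weyl modules $W(\bom)$ for the hyper loop algebra $U(\tlie g)_{\mathbb F}$. They proved that $W(\bom)$ is finite-dimensional and that it maps onto the reduction modulo $p$ of a characteristic zero Weyl module. They conjectured that this map is an isomorphism and that the lattices involved factor as tensor products \cite[Conjecture 4.7]{JM}. Their tensor product decomposition of $W(\bom)$ and their description of the blocks depend on this conjecture.

Bianchi, Macedo and Moura \cite{BMM} proved the isomorphism and the tensor product decomposition by means of Demazure flags, except in type $G_2$ with $p=2,3$. Kato \cite{Kato21}, working in characteristic different from $2$, used global bases to carry the universal property of global Weyl modules for untwisted current algebras over to positive characteristic. His work is the closest to ours in method, and it also bears on the case $G_2$, $p=3$. Twisted hyper loop algebras were studied in \cite{BMo}, where the comparison with untwisted Weyl modules requires $p$ to differ from the order of the diagram automorphism. The graded twisted case is the subject of \cite{BMa}, and Weyl modules at roots of unity were studied in \cite{JM2}.

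We treat all of these settings at once, with no restriction on the type, the characteristic, or the quantum parameter. Let $\dot U$ be Lusztig's modified form over $\mathbb Z[q,q^{-1}]$ of a twisted or untwisted quantum affine algebra, and let $\lambda=\sum_i m_i\varpi_i$ be a dominant weight of level zero. The global Weyl module $\mathbb W(\lambda)$ is the largest quotient of $\dot U1_\lambda$ whose weights lie in the convex hull of the Weyl group orbit of $\lambda$. Our main result, Theorem \ref{t:main}, is that $\mathbb W(\lambda)$ is torsion free. It is therefore the lattice spanned by the global basis in Kashiwara's extremal weight module, whose structure was determined by Beck and Nakajima \cite{BN}. Consequently, over any commutative $\mathbb Z[q,q^{-1}]$-algebra, every local Weyl module of highest weight $\lambda$ is free of rank
$$d(\lambda)=\prod_i d_i^{m_i},$$
where $d_i$ is the dimension of the $i$-th fundamental module at generic $q$. Both parts of the conjecture of \cite{JM} follow (Theorem \ref{t:conj}), including the cases excluded in \cite{BMM}. The result applies equally to twisted algebras when $p$ is the order of the automorphism, and to roots of unity of any order in any characteristic.

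Two further theorems hold in the same generality. Theorem \ref{t:graded} says that the defining ideal of a graded Weyl module is spanned by a part of the canonical basis. Theorem \ref{t:schur} says that the quotient of $\dot U$ by the idempotents outside a finite saturated set of weights is a BLN algebra in the sense of \cite{McG}. This is an affine and integral analogue of Doty's presentation of generalized $q$-Schur algebras \cite{Doty}. The BLN algebras are defined by their action on generic modules, and their cell structure is due to Beck, Cui and Nakajima \cite{BN,Cui,Nak}. What we add is that, after any specialization, every module with weights in the given set is a module for the BLN algebra. As an application we show in Corollary \ref{c:ext} that, over any field, local Weyl modules and dual Weyl modules satisfy
$$\dim\Ext^j(W(\chi),W^\vee(\chi'))=\delta_{\chi,\chi'}\binom{\sum_i m_i}{j}$$
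in the category of modules with finitely many weights. For current algebras in characteristic zero, the related orthogonality comes from BGG reciprocity \cite{CI}.

Nakajima suggested using global bases to compute the dimensions of Weyl modules in characteristic zero (see the introductions of \cite{FoL,JM}). For our purposes one has to show that the relations among global basis elements follow from the defining relations without any division. We consider the annihilators in $U^-$ of all extremal vectors together. They are linked by three rank one operations, and each operation preserves the property of being spanned by canonical basis elements. The largest subideals with this property are then linked in the same way, which is enough to assemble their quotients into a module. The rank one operations go back to Kashiwara's work on Demazure modules and extremal vectors \cite{K93,K94}. In the graded case we iterate them along a long translation, in the spirit of the Demazure functors used in \cite{Kato18}.

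Section \ref{s:prelim} contains notation and two lemmas on $\lie{sl}_2$. Section \ref{s:review} states the results on canonical bases and extremal weight modules that we use. The theorems over $\mathbb Z[q,q^{-1}]$ are proved in Section \ref{s:weyl}. Section \ref{s:modp} applies them to hyper loop algebras and closes with the counterexample in two variables.

\section{Quantum Affine Algebras}\label{s:prelim}

We write $\mathbb N$ for the set of positive integers and put $\cZ=\mathbb Z[q,q^{-1}]$. The letter $\Bbbk$ denotes a commutative $\cZ$-algebra, and $M_\Bbbk=\Bbbk\otimes_{\cZ}M$ for a $\cZ$-module $M$.

\subsection{Preliminaries}

Let $\hlie g$ be an affine Kac--Moody algebra of any type \cite{Kac}, with simple roots $\alpha_i$ and coroots $h_i$ for $i\in\hat I$, and let $a_{ij}=\alpha_j(h_i)$. Denote by $\hat P$, $\hat Q$, $\hat Q^+$ and $\cW$ the weight lattice, the root lattice, its positive cone and the Weyl group. Let $\delta$ be the minimal positive imaginary root and $\hgt:\hat Q\to\mathbb Z$ the height.

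Put $X=\mathbb Z^{\hat I}$ and define $\cl:\hat P\to X$ by $\cl(\xi)=(\xi(h_i))_i$. There are positive integers $a_i^\vee$ such that $\sum_ia_i^\vee h_i$ is central. Let $P\subset X$ be the lattice of level zero weights, defined by $\sum_ia_i^\vee\xi(h_i)=0$, and let $\hat P_0=\cl^{-1}(P)$. Then $\hat Q\subset\hat P_0$ and $\hat Q\cap\ker\cl=\mathbb Z\delta$. The invariant form on $\hat P_0$ is the pull-back of a positive definite form on $P$. We omit $\cl$ when an element of $\hat P_0$ appears in a place that calls for an element of $P$.

For $\lambda\in P$, let $\Pi(\lambda)$ be the finite set of elements of $\lambda+\cl(\hat Q)$ in the convex hull of $\cW\lambda$. Write $\xi\preceq\lambda$ if $\xi\in\Pi(\lambda)$. This relation is transitive. It implies $|\xi|\le|\lambda|$, with equality only if $\xi\in\cW\lambda$. If $\xi\in\eta+\mathbb Z\alpha_i$ lies between $\eta$ and $s_i\eta$, then $\xi\preceq\eta$.

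A finite set $\Pi\subset P$ is saturated if $\Pi(\xi)\subset\Pi$ for all $\xi\in\Pi$. An element $\lambda\in\Pi$ is maximal if $\lambda\preceq\xi\in\Pi$ implies $\xi\in\cW\lambda$. In that case $\Pi\setminus\cW\lambda$ is saturated, and
\begin{equation}\label{e:max}
\mu+k\alpha_i\notin\Pi,\quad s_i\mu-k\alpha_i\notin\Pi\qquad\text{if }\mu\in\cW\lambda,\ \mu(h_i)\ge0,\ k>0.
\end{equation}
Indeed, $\mu\preceq\mu+k\alpha_i$ and $|\mu|<|\mu+k\alpha_i|$.

\subsection{Integral Forms}

Let $\dot U$ be the $\cZ$-form of the modified quantized enveloping algebra of $\hlie g$ with weight lattice $X$ \cite[Chapter 23]{Lus}. It is a $\hat Q$-graded algebra, free over $\cZ$, generated by the elements $e_i^{(k)}1_\xi$ and $f_i^{(k)}1_\xi$ with $\xi\in X$. Every $\dot U$-module $M$ is assumed to be the direct sum of its weight spaces $1_\xi M$. Divided powers of $e_i$ and $f_j$ commute if $i\ne j$, and
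\begin{equation}\label{e:comm}
\begin{split}
e_i^{(a)}f_i^{(b)}1_\xi&=\sum_{l\ge0}\qbin{a-b+\xi(h_i)}{l}_i f_i^{(b-l)}e_i^{(a-l)}1_\xi,\\
f_i^{(b)}e_i^{(a)}1_\xi&=\sum_{l\ge0}\qbin{b-a-\xi(h_i)}{l}_i e_i^{(a-l)}f_i^{(b-l)}1_\xi .
\end{split}
\end{equation}
Over $\mathbb Q(q)$, these commutation relations and the Serre relations are defining relations. Let $U^-=\bigoplus_{\nu\in\hat Q^+}U^-_\nu$ be the $\cZ$-algebra generated by the $f_i^{(k)}$, where $U^-_\nu$ has degree $-\nu$.

\subsection{Some Lemmas}

Here we consider the quantum $\lie{sl}_2$ attached to one node, over $\mathbb Q(q)$. We drop the index and identify weights with integers.

\begin{lem}\label{l:flinear}
Let $\varphi:M\to M'$ be a linear map of integrable modules which commutes with $f$ and raises weights by $m$. If $m>0$, then $\varphi=0$. If $m=0$, then $\varphi$ commutes with $e$.
\end{lem}

\begin{proof}
The module $M$ is generated under $f$ by vectors $y$ of weight $a\ge0$ with $f^{a+1}y=0$. If $m>0$, then $f^{a+1}$ is injective on $M'_{a+m}$, so $\varphi(y)=0$. If $m=0$, apply the first case to $e\varphi-\varphi e$.
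\end{proof}

A based module \cite[27.1]{Lus} is a finite-dimensional module $M$ with a basis $B$ of weight vectors satisfying three conditions. The span $M_{\cZ}=\cZ B$ is stable under divided powers. The involution which fixes $B$ and sends $q$ to $q^{-1}$ commutes with $e$ and $f$. Finally, $B$ spans a crystal lattice $\mathcal L$ over the local ring at $q=0$ and reduces to a crystal basis of $\mathcal L/q\mathcal L$. The quotient of $M$ by a submodule spanned by a subset of $B$ is again based.

\begin{lem}\label{l:based}
Let $(M,B)$ be a based module.
\begin{enumerate}
\item If $Y\subset M_{\cZ}$ is the $\cZ$-span of a subset of $B$ and $fY\subset Y$, then $\sum_{k\ge0}e^{(k)}Y$ is the $\cZ$-span of a subset of $B$.
\item For $m\ge0$ we have $(M_{\cZ})_{-m}=\sum_{k\ge m}f^{(k)}(M_{\cZ})_{2k-m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $b\in B$ has weight $-a$ and $fb=0$. For $0\le k\le a$, the vector $e^{(k)}b$ equals $\tilde e^kb$, where $\tilde e$ is the Kashiwara operator. So it lies in $\mathcal L$ and is congruent modulo $q\mathcal L$ to an element of $B$. Its coordinates in $B$ lie in $\mathbb Z[q]$ and are invariant under $q\mapsto q^{-1}$, so they are constants. Hence $e^{(k)}b\in B$. These elements span a submodule $M'$, and $M/M'$ is based.

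Both parts now follow by induction on $\dim M$. For (a) we may assume $Y\ne0$, and we take $b$ of lowest weight in $B\cap Y$. Then $fb=0$ and $M'_{\cZ}\subset\sum_ke^{(k)}Y$, and the induction hypothesis applies to the image of $Y$ in $M/M'$. For (b), take $b$ of lowest weight in $B$. The statement holds for $M'$ because $e^{(k)}b=f^{(a-k)}e^{(a)}b$, and it passes from $M'$ and $M/M'$ to $M$.
\end{proof}

\section{Review of Canonical Bases}\label{s:review}

\subsection{The Canonical Basis of $U^-$}\label{ss:can}

Let $\mathbf B$ be the canonical basis of $U^-$ \cite{K91,Lus}. A left ideal of $U^-$ is called based if it is the $\cZ$-span of a subset of $\mathbf B$. Such an ideal is graded, and the quotient by it is $\cZ$-free. Any sum of based left ideals is based. For $i\in\hat I$ and $n\ge0$, set
$$\lie k_{i,n}=\sum_{k>n}U^-f_i^{(k)}.$$
The next theorem is contained in \cite[14.3.2, 14.4.3, 14.4.11]{Lus} and \cite{K91}.

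\begin{thm}\label{t:can}\hfill
\begin{enumerate}
\item The left ideal $\lie k_{i,n}$ is based.
\item There is an injection $\pi:\mathbf B\setminus\lie k_{i,0}\to\mathbf B\setminus\lie k_{i,n}$ with $bf_i^{(n)}\equiv\pi(b)$ modulo $\lie k_{i,n}$.
\item If $\Lambda\in\hat P$ is dominant, then $U^-/\sum_j\lie k_{j,\Lambda(h_j)}$ is a $\cZ$-form of the integrable simple module of highest weight $\Lambda$. The nonzero images of the elements of $\mathbf B$ form its global crystal basis.\hfill\qedsymbol
\end{enumerate}
\end{thm}

Identify $U^-$ with the $\cZ$-form of a Verma module whose highest weight takes the value $n$ on $h_i$. The resulting action of the $e_i^{(k)}$ on $U^-$ depends only on $n$, and it preserves $\lie k_{i,n}$. Thus $U^-$ and the $e_i^{(k)}$ act on
$$N_i(n)=U^-/\lie k_{i,n}.$$
Let $u$ be the image of $1$. Given $\mu\in\hat P_0$ with $\mu(h_i)=n$, we grade $N_i(n)$ by $\hat P_0$ so that $u$ has weight $\mu$.

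The sum of the weight spaces of $N_i(n)$ along a line $\xi+\mathbb Z\alpha_i$ is the $\cZ$-form of a based module, whose basis comes from $\mathbf B$. To see this, apply Theorem \ref{t:can}(c) with $\Lambda(h_i)=n$ and with $\Lambda(h_j)$, $j\ne i$, so large that $\lie k_{j,\Lambda(h_j)}$ vanishes in the degrees concerned.

Let $M$ be a graded subquotient of $N_i(n)$ as a module for $U^-$ and the $e_i^{(k)}$. Lusztig's symmetry $T_i$ and its inverse are given by $\cZ$-linear combinations of products of divided powers \cite[5.2]{Lus}, so the set of weights of $M$ is $s_i$-invariant. The following consequence is immediate.

\begin{lem}\label{l:string}
Suppose $M=\sum_ke_i^{(k)}M'$ for a graded $\cZ$-submodule $M'$. Let $\xi$ be a weight of $M$, and let $\eta$ be the lowest weight of $M$ in $\xi+\mathbb Z\alpha_i$. Then $\eta$ is a weight of $M'$, and $s_i\eta$ is the highest weight of $M$ on that line. In particular, $\xi\preceq\eta$ and $\xi=s_i\eta-l\alpha_i$ with $l\ge0$.\hfill\qedsymbol
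\end{lem}

\subsection{Extremal Weight Modules}

Choose the node $0$ as in \cite{BN}, put $I=\hat I\setminus\{0\}$, and let $\varpi_i\in P$, $i\in I$, be the level zero fundamental weights. Each $\cW$-orbit in $P$ contains exactly one dominant weight $\lambda=\sum_im_i\varpi_i$, $m_i\ge0$. Let $d_i$ be the dimension of the fundamental module of extremal weight $\varpi_i$ over $\mathbb Q(q)$, and set
$$d(\lambda)=\prod_{i\in I}d_i^{m_i},\qquad m(\lambda)=\sum_{i\in I}m_i,\qquad
R_\lambda=\bigotimes_{i\in I}\mathbb Z[z_{i,1}^{\pm1},\dots,z_{i,m_i}^{\pm1}]^{\mathfrak S_{m_i}}.$$
The ring $R_\lambda$ is the representation ring of $\prod_iGL_{m_i}$. It is a polynomial ring in $m(\lambda)$ variables, some of which are inverted. Let ${\rm Irr}_\lambda$ be its basis of irreducible characters.

Let $\mathbb V(\lambda)$ be Kashiwara's extremal weight module over $\mathbb Q(q)$, with generator $v_\lambda$ \cite{K94}. Part (a) below follows from \cite[Theorem 5.3]{K02}. Parts (b) and (c) are due to Beck and Nakajima \cite[Theorem 4.16 and Section 6]{BN}; a summary in this form is given in \cite{Nak}.

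\begin{thm}\label{t:BN}
Let $\lambda\in P$ be dominant.
\begin{enumerate}
\item $\mathbb V(\lambda)$ is the largest quotient of $\dot U_{\mathbb Q(q)}1_\lambda$ with weights in $\Pi(\lambda)$.
\item There are elements $g_1,\dots,g_{d(\lambda)}\in\dot U1_\lambda$ and $z_s\in1_\lambda\dot U1_\lambda$, $s\in{\rm Irr}_\lambda$, such that the vectors $g_az_sv_\lambda$ form a $\cZ$-basis of $\dot Uv_\lambda$. The vectors $z_sv_\lambda$ form a basis of $1_\lambda\dot Uv_\lambda$, and $s\mapsto z_s$ defines an action of $R_\lambda$ on this space.
\item The elements $g_az_sg_b^\#$ act on $\mathbb V(\lambda)$ as linearly independent operators. Here $\#$ is the anti-involution of $\dot U$ which fixes each $1_\xi$ and exchanges $e_i$ with $f_i$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

\section{Weyl Modules over $\mathbb Z[q,q^{-1}]$}\label{s:weyl}

\subsection{Based Left Ideals}

If $Y$ is a graded $U^-$-submodule of $N_i(n)$, then \eqref{e:comm} shows that $\sum_ke_i^{(k)}Y$ is stable under $U^-$ and the $e_i^{(k)}$.

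\begin{lem}\label{l:ops}
Let $\lie c$ be a based left ideal, $i\in\hat I$, and $n\ge0$.
\begin{enumerate}
\item The left ideal $\lie cf_i^{(n)}+\lie k_{i,n}$ is based.
\item If $\lie k_{i,n}\subset\lie c$, the left ideal $\{x\in U^-:xf_i^{(n)}\in\lie c\}$ is based.
\item The preimage in $U^-$ of $\sum_ke_i^{(k)}\lie cu\subset N_i(n)$ is a based left ideal.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\lie k_{i,0}f_i^{(n)}\subset\lie k_{i,n}$. So for $x=\sum_{b\in\mathbf B}c_bb$, Theorem \ref{t:can}(b) gives
$$xf_i^{(n)}\equiv\sum_{b\notin\lie k_{i,0}}c_b\pi(b)\pmod{\lie k_{i,n}}.$$
Since $\pi$ is injective and $\lie k_{i,n}$ is based, (a) and (b) follow. For (c), apply Lemma \ref{l:based}(a) on each line $\xi+\mathbb Z\alpha_i$.
\end{proof}

\subsection{Global and Local Weyl Modules}

\begin{defn}
For a saturated set $\Pi$, let $S(\Pi)$ be the quotient of $\dot U$ by the two-sided ideal generated by the $1_\xi$ with $\xi\in X\setminus\Pi$. For dominant $\lambda\in P$, set
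$$\mathbb W(\lambda)=S(\Pi(\lambda))1_\lambda,\qquad E(\lambda)=1_\lambda S(\Pi(\lambda))1_\lambda .$$
The global Weyl module over $\Bbbk$ is $\mathbb W(\lambda)_\Bbbk$. The local Weyl module attached to a $\Bbbk$-algebra map $\chi:E(\lambda)_\Bbbk\to\Bbbk$ is $W(\chi)=\mathbb W(\lambda)_\Bbbk\otimes_{E(\lambda)_\Bbbk}\Bbbk_\chi$.
\end{defn}

Base change is right exact, so $S(\Pi)_\Bbbk1_\lambda$ is the largest quotient of $\dot U_\Bbbk1_\lambda$ with weights in $\Pi$. Thus $\mathbb W(\lambda)_\Bbbk$ and $W(\chi)$ are the universal modules over $\Bbbk$ itself. Any torsion in $\mathbb W(\lambda)$ would be invisible over $\mathbb Q(q)$, and our task is to exclude it.

Fix a saturated set $\Pi$ and a dominant maximal element $\lambda\in\Pi$, and put $S=S(\Pi)$. Choose a lift of $\lambda$ to $\hat P_0$ and let $\Omega$ be its $\cW$-orbit.

\begin{defn}
A family $(\lie c_\mu)_{\mu\in\Omega}$ of graded left ideals of $U^-$ is compatible if the following hold whenever $\mu\in\Omega$ and $n=\mu(h_i)\ge0$:
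\begin{itemize}
\item[(C1)] $\lie k_{i,n}\subset\lie c_\mu$;
\item[(C2)] $\lie c_{s_i\mu}=\{x\in U^-:xf_i^{(n)}\in\lie c_\mu\}$;
\item[(C3)] $\lie c_\mu u\subset N_i(n)$ is stable under all $e_i^{(k)}$.
\end{itemize}
\end{defn}

Let $\lie a_\mu=\{x\in U^-:x1_\mu=0\text{ in }S\}$, and let $\lie b_\mu$ be the largest based left ideal contained in $\lie a_\mu$.

\begin{lem}\label{l:compat}
The families $(\lie a_\mu)$ and $(\lie b_\mu)$ are compatible.
\end{lem}

\begin{proof}
The algebra $S$ is $\hat Q$-graded, so $\lie a_\mu$ is graded. Let $n=\mu(h_i)\ge0$. By \eqref{e:max}, the elements $e_i^{(k)}1_\mu$, $f_i^{(k)}1_{s_i\mu}$ and $f_i^{(n+k)}1_\mu$ vanish in $S$ for $k>0$. This gives (C1). It also shows that the map $N_i(n)\to S1_\mu$, $xu\mapsto x1_\mu$, commutes with the $e_i^{(k)}$, which gives (C3). By \eqref{e:comm} we have $e_i^{(n)}f_i^{(n)}1_\mu=1_\mu$ and $f_i^{(n)}e_i^{(n)}1_{s_i\mu}=1_{s_i\mu}$ in $S$. Hence
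\begin{equation}\label{e:iso}
S1_{s_i\mu}\to S1_\mu,\qquad y\mapsto yf_i^{(n)}1_\mu,
\end{equation}
is an isomorphism of left modules, and (C2) follows.

For $(\lie b_\mu)$, condition (C1) holds because $\lie k_{i,n}$ is based. By Lemma \ref{l:ops}(a), $\lie b_{s_i\mu}f_i^{(n)}+\lie k_{i,n}$ is based. It lies in $\lie a_\mu$, hence in $\lie b_\mu$. By Lemma \ref{l:ops}(b), $\{x:xf_i^{(n)}\in\lie b_\mu\}$ is based. It lies in $\lie a_{s_i\mu}$, hence in $\lie b_{s_i\mu}$. These two inclusions give (C2). By Lemma \ref{l:ops}(c), the preimage of $\sum_ke_i^{(k)}\lie b_\mu u$ is based. It lies in $\lie a_\mu$, hence in $\lie b_\mu$, which is (C3).
\end{proof}

Put $M_\mu=U^-/\lie b_\mu$, graded by $\hat P_0$ so that its generator $u_\mu$ has weight $\mu$. If $n=\mu(h_i)\ge0$, then the $e_i^{(k)}$ act on $M_\mu$ by (C1) and (C3). By (C2), there is a weight-preserving embedding of $U^-$-modules
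\begin{equation}\label{e:emb}
M_{s_i\mu}\hookrightarrow M_\mu,\qquad u_{s_i\mu}\mapsto f_i^{(n)}u_\mu .
\end{equation}
Moreover, $M_\mu=\sum_ke_i^{(k)}M_{s_i\mu}$, since the right side is a $U^-$-submodule containing $u_\mu$.

\begin{lem}\label{l:weights}
For every $\mu\in\Omega$, all weights of $M_\mu$ lie in $\Pi(\lambda)$.
\end{lem}

\begin{proof}
Let $\xi=\mu-\nu$ be a weight of $M_\mu$. We use induction on $\hgt\nu$, for all $\mu$ at once. If $\nu(h_i)=0$ for all $i$, then $\cl(\xi)=\cl(\mu)\in\Pi(\lambda)$. Otherwise, since $\sum_ia_i^\vee\nu(h_i)=0$, there is $i$ with $\nu(h_i)>0$. Then $s_i\mu-s_i\xi=s_i\nu$ has smaller height than $\nu$. So we are done if $s_i\xi$ is a weight of $M_{s_i\mu}$.

This is the case when $\mu(h_i)\le0$, because $M_\mu$ then embeds in $M_{s_i\mu}$, whose set of weights is $s_i$-invariant. Suppose $\mu(h_i)>0$, and take $\eta$ as in Lemma \ref{l:string} for $M_{s_i\mu}\subset M_\mu$. If $\xi=s_i\eta$, then $s_i\xi=\eta$ is again a weight of $M_{s_i\mu}$. If not, $s_i\eta$ is a weight of $M_\mu$ with $\hgt(\mu-s_i\eta)<\hgt\nu$. By induction $s_i\eta\in\Pi(\lambda)$, and so $\xi\preceq\eta\preceq\lambda$.
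\end{proof}

Fix a sequence $i_1,i_2,\dots$ in which every element of $\hat I$ occurs infinitely often. Given $\mu_0\in\Omega$, define
\begin{equation}\label{e:path}
\mu_j=\begin{cases}s_{i_j}\mu_{j-1}&\text{if }\mu_{j-1}(h_{i_j})<0,\\ \mu_{j-1}&\text{otherwise.}\end{cases}
\end{equation}
Then $\mu_j(h_{i_j})\ge0$ for all $j\ge1$.

\begin{prop}\label{p:ab}
For every $\mu\in\Omega$ we have $\lie a_\mu=\lie b_\mu$.
\end{prop}

\begin{proof}
Take $\mu_0=\mu$ in \eqref{e:path}. The identity maps and the maps \eqref{e:emb} give a chain of embeddings of the modules $M^j=(M_{\mu_j})_{\mathbb Q(q)}$. Let $M$ be its union. We show that the action of $U^-$ on $M$ extends to $\dot U$.

Fix $i$. The terms $M^j$ with $i_j=i$ are cofinal, and each is an integrable module for $e_i$ and $f_i$. The embeddings between these terms preserve weights and commute with $f_i$. By Lemma \ref{l:flinear} they commute with $e_i$. So $e_i$ acts on $M$, making it an integrable module for the $i$-th quantum $\lie{sl}_2$. The commutation relations between $e_i$ and all the $f_l$ hold on $M$ because they hold on each of these terms.

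It remains to check the Serre relations for the $e_i$. For $l\ne i$, consider
$$\sigma=\sum_{k=0}^{1-a_{il}}(-1)^ke_i^{(k)}e_le_i^{(1-a_{il}-k)}.$$
By a standard computation which uses only the commutation relations, $\sigma$ commutes with $f_i$ (see \cite[1.4 and 3.1.6]{Lus}). It raises the value of a weight on $h_i$ by $2-a_{il}>0$. So $\sigma=0$ on $M$ by Lemma \ref{l:flinear}.

Thus $M$ is a $\dot U$-module. By Lemma \ref{l:weights} it is an $S$-module, and therefore $\lie a_\mu u_\mu=0$ in $M$. Since $\lie b_\mu$ is based, $M_\mu$ is $\cZ$-free and embeds in $M$. Hence $\lie a_\mu\subset\lie b_\mu$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $\hlie g$ be of any affine type and let $\lambda\in P$ be dominant.
\begin{enumerate}
\item If $\lambda$ is maximal in a saturated set $\Pi$, then $S(\Pi)1_\lambda=\mathbb W(\lambda)$. This module is torsion free, and $1_\lambda\mapsto v_\lambda$ identifies it with $\dot Uv_\lambda\subset\mathbb V(\lambda)$.
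\item For every commutative $\cZ$-algebra $\Bbbk$, we have $E(\lambda)_\Bbbk\cong\Bbbk\otimes_{\mathbb Z}R_\lambda$, and $\mathbb W(\lambda)_\Bbbk$ is a free right $E(\lambda)_\Bbbk$-module of rank $d(\lambda)$.
\item Every local Weyl module of highest weight $\lambda$ over $\Bbbk$ is a free $\Bbbk$-module of rank $d(\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mu_0$ be the chosen lift of $\lambda$, and define $\mu_j$ by \eqref{e:path}. The isomorphisms \eqref{e:iso} identify each $S1_{\mu_j}$ with $S1_\lambda$. Under these identifications the $U^-$-submodules $F_j=U^-1_{\mu_j}$ form an increasing chain. Each $F_j$ is stable under the divided powers of $e_{i_j}$. So the union is a $\dot U$-submodule containing $1_\lambda$, and it equals $S1_\lambda$.

By Proposition \ref{p:ab}, $F_j\cong M_{\mu_j}$. Hence $S1_\lambda$ is torsion free, and its weights lie in $\Pi(\lambda)$ by Lemma \ref{l:weights}. The second fact gives $S1_\lambda=\mathbb W(\lambda)$. The first shows that this module embeds in $\mathbb W(\lambda)_{\mathbb Q(q)}$, which is $\mathbb V(\lambda)$ by Theorem \ref{t:BN}(a). This proves (a).

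By (a) and Theorem \ref{t:BN}(b), the map $s\mapsto z_s$ is an isomorphism $\cZ\otimes R_\lambda\to E(\lambda)$, and the $g_a$ form a basis of $\mathbb W(\lambda)$ over $E(\lambda)$. Parts (b) and (c) follow by base change.
\end{proof}

\subsection{Graded Weyl Modules}

This subsection does not use Theorem \ref{t:BN}.

\begin{defn}
Let $\mu\in\hat P_0$. A weight $\xi\in\hat P_0$ is forbidden for $\mu$ if $\xi\notin\Pi(\mu)$ or $\xi\in\mu-\mathbb N\delta$. Let $\lie j_\mu$ be the left ideal generated by the spaces $U^-_\nu$ such that $\mu-\nu$ is forbidden for $\mu$. The graded Weyl module is $W^c(\mu)=U^-/\lie j_\mu$, with generator of weight $\mu$.
\end{defn}

The ideal $\lie j_\mu$ depends only on $\cl(\mu)$. For dominant $\mu$ we recover the graded Weyl modules of hyper current algebras (Proposition \ref{p:current}). For other $\mu$ these are integral analogues of the generalized Weyl modules of \cite{FM}.

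Given a graded left ideal $\lie c$, let $\theta_{i,n}(\lie c)$ be the preimage in $U^-$ of $\sum_ke_i^{(k)}\lie cf_i^{(n)}u\subset N_i(n)$. By Lemma \ref{l:ops}(a) and (c), $\theta_{i,n}$ takes based left ideals to based left ideals.

\begin{lem}\label{l:theta}
If $n=\mu(h_i)\ge0$, then $\theta_{i,n}(\lie j_{s_i\mu})=\lie j_\mu$.
\end{lem}

\begin{proof}
We have $\lie k_{i,n}\subset\lie j_\mu$ by \eqref{e:max}, so we may work in $N=N_i(n)$. Let $\Xi$ be the set of weights $\xi$ which are forbidden for $\mu$ and satisfy $\xi(h_i)\ge0$. If $\xi\in\Xi$ and $k>0$, then $\xi+k\alpha_i\in\Xi$. This follows from $\xi\preceq\xi+k\alpha_i$ when $\xi\notin\Pi(\mu)$, and from \eqref{e:max} otherwise. By \eqref{e:comm}, the submodule $Y=\sum_{\xi\in\Xi}U^-N_\xi$ of $\lie j_\mu u$ is therefore stable under the $e_i^{(k)}$.

Let $\xi$ be forbidden for $s_i\mu$. If $\xi(h_i)\ge0$, then $\xi\in\Xi$. If $\xi(h_i)=-m<0$, then $\xi+m\alpha_i=s_i\xi\in\Xi$, and Lemma \ref{l:based}(b) gives $N_\xi=\sum_{k\ge m}f_i^{(k)}N_{\xi+k\alpha_i}$. In both cases $N_\xi\subset Y$. Hence $\lie j_{s_i\mu}f_i^{(n)}u\subset Y$, and so $\theta_{i,n}(\lie j_{s_i\mu})\subset\lie j_\mu$.

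For the reverse inclusion we show that no weight $\xi$ of $M=U^-/\theta_{i,n}(\lie j_{s_i\mu})$ is forbidden for $\mu$. We have $M=\sum_ke_i^{(k)}M'$, where $M'$ is the image of $U^-f_i^{(n)}$ and is a quotient of $W^c(s_i\mu)$. Take $\eta$ and $l$ as in Lemma \ref{l:string}. Then $\eta$ is not forbidden for $s_i\mu$, so $\xi\preceq\eta\preceq\mu$. Suppose that $\xi\in\mu-\mathbb N\delta$. Since $\xi+l\alpha_i=s_i\eta\in\Pi(\mu)$, \eqref{e:max} forces $l=0$. Then $\eta\in s_i\mu-\mathbb N\delta$, a contradiction.
\end{proof}

\begin{thm}\label{t:graded}
For every affine type and every $\mu\in\hat P_0$, the left ideal $\lie j_\mu$ is based. Hence $W^c(\mu)_\Bbbk$ is free with basis $\mathbf B\setminus\lie j_\mu$, and its graded character does not depend on $\Bbbk$.
\end{thm}

\begin{proof}
If $\cl(\mu)=0$, then $\lie j_\mu$ is the augmentation ideal. Assume $\cl(\mu)\ne0$. For arbitrarily large $c>0$, the group $\cW$ contains a translation $\tau$ acting on $\hat P_0$ by
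$$\tau(\xi)=\xi+c(\xi,\mu)\delta$$
(see \cite[6.5]{Kac}). Choose a reduced expression $\tau=s_{i_r}\cdots s_{i_1}$. Put $\mu_j=s_{i_j}\cdots s_{i_1}\mu$ and $w_j=s_{i_r}\cdots s_{i_{j+1}}$ for $0\le j\le r$. The positive root $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ is made negative by $\tau$, so $(\alpha_{i_j},\mu_{j-1})=(\gamma_j,\mu)<0$. Thus $n_j=\mu_j(h_{i_j})>0$.

Let $\lie c_0$ be the augmentation ideal of $U^-$, and let $\lie c_j=\theta_{i_j,n_j}(\lie c_{j-1})$. Each $\lie c_j$ is based, and it contains $\lie j_{\mu_j}$ by Lemma \ref{l:theta}. Set $K_j=\lie c_j/\lie j_{\mu_j}\subset W^c(\mu_j)$ and
$$H_j=\inf\{\hgt w_j(\mu_j-\xi):\xi\text{ is a weight of }K_j\},$$
with $H_j=\infty$ if $K_j=0$. The module $K_j$ is generated under the $e_{i_j}^{(k)}$ by a weight-preserving image of $K_{j-1}$. By Lemma \ref{l:string}, each weight of $K_j$ has the form $\xi=s_{i_j}\eta-l\alpha_{i_j}$, where $\eta$ is a weight of $K_{j-1}$ and $l\ge0$. Then
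$$w_j(\mu_j-\xi)=w_{j-1}(\mu_{j-1}-\eta)+l\,w_j\alpha_{i_j}.$$
The root $w_j\alpha_{i_j}$ is positive because the expression is reduced. Hence $H_j\ge H_{j-1}$.

Now let $\eta=\mu-\nu$ be a weight of $K_0$. Then $\nu\ne0$ and $\eta$ is not forbidden for $\mu$, so $\cl(\nu)\ne0$ and $|\eta|\le|\mu|$. It follows that
$$2(\nu,\mu)=|\nu|^2+|\mu|^2-|\eta|^2\ge|\nu|^2\ge2\epsilon,$$
where $2\epsilon$ is the least squared length of a nonzero element of $P$. Therefore $\hgt\tau(\nu)\ge c\epsilon$, and so $H_r\ge H_0\ge c\epsilon$.

Since $w_r=1$ and $\lie j_{\mu_r}=\lie j_\mu$, the ideal $\lie j_\mu$ agrees with the based ideal $\lie c_r$ in all degrees $\nu$ with $\hgt\nu<c\epsilon$. As $c$ is arbitrarily large, $\lie j_\mu$ is based.
\end{proof}

\subsection{Schur Algebras and Extensions}

Let $\lambda$ be a dominant maximal element of a saturated set $\Pi$. The anti-involution $\#$ descends to $S(\Pi)$. Applying it to Theorem \ref{t:main}, we see that $1_\lambda S(\Pi)=1_\lambda S(\Pi(\lambda))$ and that this is a free left $E(\lambda)$-module with basis $g_b^\#$.

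\begin{thm}\label{t:schur}
Let $\Pi$ be saturated.
\begin{enumerate}
\item The algebra $S(\Pi)$ is $\cZ$-free. It is the quotient of $\dot U$ by the common annihilator of the modules $\mathbb V(\lambda)$ with $\lambda\in\Pi$ dominant.
\item Let $\lambda\in\Pi$ be dominant and maximal, and put $S=S(\Pi)_\Bbbk$ and $E=E(\lambda)_\Bbbk$. Multiplication gives an isomorphism $S1_\lambda\otimes_E1_\lambda S\to S1_\lambda S$. In particular, $S1_\lambda S$ is a projective left $S$-module.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the size of $\Pi$, the empty set being trivial. Let $\lambda$ be as in (b), let $\Pi'=\Pi\setminus\cW\lambda$, and first take $\Bbbk=\cZ$. By the identities preceding \eqref{e:iso}, $S1_\lambda S$ contains $1_\mu$ for all $\mu\in\cW\lambda$. So we have an exact sequence
$$S1_\lambda\otimes_E1_\lambda S\longrightarrow S\longrightarrow S(\Pi')\longrightarrow0 .$$
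The first term has the $\cZ$-basis $g_az_s\otimes g_b^\#$. By Theorem \ref{t:BN}(c), the images of these elements act on $\mathbb V(\lambda)$ as linearly independent operators. Hence the first map is injective, and $S1_\lambda S$ acts faithfully on $\mathbb V(\lambda)$. Part (a) for $\Pi$ now follows from part (a) for $\Pi'$. Since $S(\Pi')$ is $\cZ$-free, the first map stays injective after any base change. Finally, $S1_\lambda\otimes_E1_\lambda S$ is a direct sum of $d(\lambda)$ copies of the projective module $S1_\lambda$.
\end{proof}

Let $\Bbbk$ be a field, and let $\mathcal F_\Bbbk$ be the category of $\dot U_\Bbbk$-modules whose weights form a finite subset of $P$. For $\chi:E(\lambda)_\Bbbk\to\Bbbk$, define the dual Weyl module
$$W^\vee(\chi)=\Hom_{E(\lambda)_\Bbbk}\bigl(1_\lambda S(\Pi(\lambda))_\Bbbk,\Bbbk_\chi\bigr).$$
It is the contragredient of a local Weyl module with respect to $\#$, and its $\lambda$-weight space is $\Bbbk_\chi$.

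\begin{cor}\label{c:ext}
Let $\Bbbk$ be a field, and let $\chi$ and $\chi'$ be characters of $E(\lambda)_\Bbbk$ and $E(\lambda')_\Bbbk$. Then
\begin{align*}
\dim\Ext^j_{\mathcal F_\Bbbk}(\mathbb W(\lambda)_\Bbbk,W^\vee(\chi'))&=\delta_{\lambda,\lambda'}\delta_{j,0},\\
\dim\Ext^j_{\mathcal F_\Bbbk}(W(\chi),W^\vee(\chi'))&=\begin{cases}\binom{m(\lambda)}{j}&\text{if }(\lambda,\chi)=(\lambda',\chi'),\\0&\text{otherwise.}\end{cases}
\end{align*}
\end{cor}

\begin{proof}
Let $J$ be an ideal of $S$ as in Theorem \ref{t:schur}(b), and let $N$ be an $S/J$-module. Since $J$ is projective and $\Hom_S(J,N)=0$, we have $\Ext^j_S(S/J,N)=0$ for $j>0$. Hence $\Ext_{S/J}$ and $\Ext_S$ agree on $S/J$-modules. Any saturated subset of a saturated set is reached by removing orbits in order of decreasing length, and each orbit is maximal when it is removed. The groups $\Ext_{\mathcal F_\Bbbk}$ are the direct limits of the groups $\Ext_{S(\Pi)_\Bbbk}$, so we may compute them over $S=S(\Pi)_\Bbbk$ with $\Pi=\Pi(\lambda)\cup\Pi(\lambda')$.

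Suppose that $\lambda$ is maximal in $\Pi$, and put $E=E(\lambda)_\Bbbk$. The module $S1_\lambda$ is projective over $S$ and free over $E$. So for any $E$-module $A$,
$$\Ext^j_S(S1_\lambda\otimes_EA,W^\vee(\chi'))\cong\Ext^j_E(A,1_\lambda W^\vee(\chi')).$$
The module $1_\lambda W^\vee(\chi')$ is $\Bbbk_{\chi'}$ if $\lambda=\lambda'$ and is zero otherwise. Taking $A=E$ gives the first formula. Taking $A=\Bbbk_\chi$ and using the Koszul resolution over $E\cong\Bbbk\otimes R_\lambda$ gives the second.

If $\lambda$ is not maximal, then $\lambda'$ is maximal and $\lambda'\notin\Pi(\lambda)$. Since $1_{\lambda'}S$ is free over $E'=E(\lambda')_\Bbbk$, we have $\Ext^j_S(N,W^\vee(\chi'))\cong\Ext^j_{E'}(1_{\lambda'}N,\Bbbk_{\chi'})$ for every $S$-module $N$. This vanishes for $N=\mathbb W(\lambda)_\Bbbk$ and for $N=W(\chi)$.
\end{proof}

\section{Reduction Modulo $p$}\label{s:modp}

\subsection{Hyper Loop Algebras}

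From now on $\hlie g$ is the untwisted affinization of $\lie g$, and $q$ acts as $1$ on all base rings. Then $P$ is the weight lattice of $\lie g$ and $\cl(\hat Q)$ is its root lattice $Q$. We use the notation of \cite{JM}. Thus $x^\pm_{\alpha,r}=x^\pm_\alpha\otimes t^r$, where the $x_\alpha^\pm$ belong to a Chevalley basis. Garland's form $U(\tlie g)_{\mathbb Z}$ \cite{Gar} is generated by the $(x^\pm_{\alpha,r})^{(k)}$, and $U(\tlie g)_{\mathbb K}=\mathbb K\otimes U(\tlie g)_{\mathbb Z}$ for a field $\mathbb K$. A weight module is a direct sum of subspaces on which $U(\lie h)_{\mathbb K}$ acts through elements of $P$.

\begin{lem}\label{l:garland}
Weight modules for $U(\tlie g)_{\mathbb K}$ are the same as $\dot U_{\mathbb K}$-modules with weights in $P$.
\end{lem}

\begin{proof}
Regard $e_i,f_i$, $i\in\hat I$, as elements of $\tlie g$. The subring of $U(\tlie g)$ generated by their divided powers is stable under the automorphisms $\exp({\rm ad}\,e_i)\exp(-{\rm ad}\,f_i)\exp({\rm ad}\,e_i)$. Up to sign, each $x^\pm_{\alpha,r}$ is the image of some $e_i$ under a product of these. So this subring is $U(\tlie g)_{\mathbb Z}$.

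By Garland's basis theorem, $U(\tlie g)_{\mathbb Z}$ is a free right $U(\lie h)_{\mathbb Z}$-module. Hence $U(\tlie g)_{\mathbb Z}\otimes_{U(\lie h)_{\mathbb Z}}\mathbb Z_\xi$ is torsion free for $\xi\in P$. It is therefore the lattice generated from $1\otimes1$ by the $e_i^{(k)},f_i^{(k)}$ in $U(\tlie g)\otimes_{U(\lie h)}\mathbb C_\xi$. The last space is $\dot U_{\mathbb C}1_\xi$ \cite[33.1]{Lus}, and the free $\mathbb Z$-module $\dot U_{\mathbb Z}1_\xi$ is the same lattice. So the two algebras have the same universal modules generated by a weight vector, with the same action of the generators. Every module on either side is a quotient of a direct sum of these.
\end{proof}

Let $\mathbb K$ be algebraically closed. Let $\bom=(\bom_i)_{i\in I}$ be a tuple of polynomials in $\mathbb K[u]$ with constant term $1$, and let $\lambda=\wt(\bom)=\sum_i\deg(\bom_i)\varpi_i$. The Weyl module $W(\bom)$ of \cite[Definition 3.8]{JM} is generated by a vector $v$ on which $U(\tlie h)_{\mathbb K}$ acts by the character attached to $\bom$, subject to
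\begin{equation}\label{e:rel}
(x^+_{\alpha,r})^{(k)}v=0\quad(k>0),\qquad(x^-_{\alpha,r})^{(k)}v=0\quad(k>\lambda(h_\alpha)).
\end{equation}

\begin{prop}\label{p:dim}
For every $\lie g$ and every algebraically closed field $\mathbb K$, the module $W(\bom)$ is a local Weyl module $W(\chi)$. In particular, $\dim W(\bom)=d(\wt(\bom))$.
\end{prop}

\begin{proof}
The weights of $W(\bom)$ are at most $\lambda$ and are permuted by the Weyl group, so they lie in $\Pi(\lambda)$. The $\lambda$-weight space is $\mathbb Kv\ne0$. For these facts see \cite[Corollary 3.5 and Proposition 3.10]{JM}, and \cite{CP} in characteristic zero. By Lemma \ref{l:garland}, $E(\lambda)_{\mathbb K}$ acts on $v$ by a character $\chi$, and we get a surjection $W(\chi)\to W(\bom)$. It is bijective on the $\lambda$-weight spaces, so $U(\tlie h)_{\mathbb K}$ acts on the generator of $W(\chi)$ through $\bom$. That generator also satisfies \eqref{e:rel}, because the weights involved lie outside $\Pi(\lambda)$. This gives the inverse map. Now apply Theorem \ref{t:main}(c).
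\end{proof}

The graded Weyl module $W^c_{\mathbb K}(\lambda)$ of \cite{BMM} is the $U(\lie g[t])_{\mathbb K}$-module generated by a vector of weight $\lambda$, subject to the following relations. The vector is killed by the augmentation ideals of $U(\lie n^+[t])_{\mathbb K}$ and $U(t\lie h[t])_{\mathbb K}$, and by $(x_\alpha^-)^{(k)}$ for $k>\lambda(h_\alpha)$.

\begin{prop}\label{p:current}
After replacing $t$ by $t^{-1}$, we have $W^c_{\mathbb K}(\lambda)\cong W^c(\lambda)_{\mathbb K}$. Hence the graded character of $W^c_{\mathbb K}(\lambda)$ is independent of $\mathbb K$, for every $\lie g$.
\end{prop}

\begin{proof}
The triangular decomposition with respect to the Chevalley generators gives $U(\lie g[t^{-1}])_{\mathbb Z}\cong U^-_{\mathbb Z}\otimes U(\lie b^+)_{\mathbb Z}$, where $\lie b^+=\lie h\oplus\lie n^+$. So the module induced from the character $\lambda$ of $U(\lie b^+)_{\mathbb K}$ is $U^-_{\mathbb K}$, with the $e_i^{(k)}$, $i\in I$, acting as in Section \ref{ss:can}. By Lemma \ref{l:theta}, $\lie j_\lambda$ is stable under these operators. Hence $W^c(\lambda)_{\mathbb K}$ is a $U(\lie g[t^{-1}])_{\mathbb K}$-module. Its generator satisfies the defining relations of $W^c_{\mathbb K}(\lambda)$, since they lie in forbidden weights.

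Conversely, $W^c_{\mathbb K}(\lambda)$ is a graded quotient of the induced module, and its $\lambda$-weight space is spanned by the generator. It is locally finite over $U(\lie g)_{\mathbb K}$ by the usual argument, so its weights lie in $\Pi(\lambda)$. Thus $\lie j_\lambda$ kills its generator. The last statement follows from Theorem \ref{t:graded}.
\end{proof}

\subsection{Lattices Over Discrete Valuation Rings}

Let $\mathbb F$ be algebraically closed of characteristic $p>0$. Let $\mathbb A$ be a discrete valuation ring of characteristic zero with residue field $\mathbb F$, and let $\mathbb F^0$ be the algebraic closure of its fraction field. A bar denotes reduction to $\mathbb F$.

Suppose that the polynomials $\bom_i$ have coefficients in $\mathbb A$ and leading coefficients in $\mathbb A^\times$. Let $W^0(\bom)$ be the Weyl module over $\mathbb F^0$, with generator $v$, and set $L(\bom)=U(\tlie g)_{\mathbb A}v$. Let $\bom_{\lambda,a}$ be the tuple with entries $(1-au)^{\lambda(h_i)}$. If $\bom=\prod_j\bom_{\lambda_j,a_j}$ with $\lambda_j\ne0$ and distinct $a_j\in\mathbb A^\times$, then $W^0(\bom)\cong\bigotimes_jW^0(\bom_{\lambda_j,a_j})$ \cite{CP}. Matching the generators gives an inclusion
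\begin{equation}\label{e:incl}
L(\bom)\subset\bigotimes_jL(\bom_{\lambda_j,a_j}),
\end{equation}
where the tensor product is taken over $\mathbb A$. Part (a) of the next theorem and the ``if'' half of part (b) together form \cite[Conjecture 4.7]{JM}.

\begin{thm}\label{t:conj}
The following hold for every $\lie g$ and every $p$.
\begin{enumerate}
\item $L(\bom)\otimes_{\mathbb A}\mathbb F\cong W(\overline{\bom})$.
\item The inclusion \eqref{e:incl} is an equality if and only if the $\bar a_j$ are distinct.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Theorem 4.5]{JM}, $L(\bom)\otimes_{\mathbb A}\mathbb F$ is a quotient of $W(\overline{\bom})$ of dimension $\dim W^0(\bom)$. Proposition \ref{p:dim}, applied over $\mathbb F$ and over $\mathbb F^0$, gives (a).

For (b), suppose first that the $\bar a_j$ are distinct. Choose $n$ such that $\lie g\otimes(t-a_j)^n\mathbb F^0[t,t^{-1}]$ kills $W^0(\bom_{\lambda_j,a_j})$ for all $j$ \cite[Section 2]{CP}. The ideals $(t-a_j)^n$ of $\mathbb A[t,t^{-1}]$ are pairwise comaximal. Given $j$ and $r$, we can thus find $\phi\in\mathbb A[t,t^{-1}]$ congruent to $t^r$ modulo the $j$-th ideal and to $0$ modulo the others. The element $(x^\pm_\alpha\otimes\phi)^{(k)}$ lies in $U(\tlie g)_{\mathbb A}$ by the multinomial formula. On the tensor product it acts as $(x^\pm_{\alpha,r})^{(k)}$ in the $j$-th factor and as the identity in the others. So $L(\bom)$ is stable under the action of $U(\tlie g)_{\mathbb A}$ on each factor separately, and \eqref{e:incl} is an equality.

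Suppose next that $\bar a_1=\bar a_2$ and that equality holds. Let $W(\lambda_j)$ be the reduction of the minimal admissible lattice in the simple $\lie g$-module of highest weight $\lambda_j$. Then $L(\bom_{\lambda_j,a_j})\otimes_{\mathbb A}\mathbb F$ maps onto the evaluation module of $W(\lambda_j)$ at $\bar a_j$. The tensor product of all these evaluation modules is generated by its highest-weight vector, so the same is true of the product of the first two. That product is the evaluation module of $W(\lambda_1)\otimes W(\lambda_2)$ at $\bar a_1$. Hence $W(\lambda_1)\otimes W(\lambda_2)$ is a quotient of the $U(\lie g)_{\mathbb F}$-module $W(\lambda_1+\lambda_2)$. But Weyl's dimension formula gives $\dim W(\lambda_1+\lambda_2)<\dim W(\lambda_1)\dim W(\lambda_2)$ when $\lambda_1,\lambda_2\ne0$.
\end{proof}

\subsection{Block Decomposition}

Jakeli\'c and Moura deduced the two statements below from their conjecture \cite[Corollary 4.8 and Theorem 4.15]{JM}. By Theorem \ref{t:conj}, they hold with no restriction.

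\begin{cor}
Let $\lie g$ and $p$ be arbitrary.
\begin{enumerate}
\item If $b_1,\dots,b_k\in\mathbb F^\times$ are distinct, then $W(\prod_j\bom_{\lambda_j,b_j})\cong\bigotimes_jW(\bom_{\lambda_j,b_j})$.
\item The blocks of the category of finite-dimensional $U(\tlie g)_{\mathbb F}$-modules are indexed by the finitely supported functions $\mathbb F^\times\to P/Q$. The simple module attached to $\prod_j\bom_{\lambda_j,b_j}$ lies in the block of the function that sends each $b_j$ to $\lambda_j+Q$ and vanishes elsewhere.\hfill\qedsymbol
\end{enumerate}
\end{cor}

By Proposition \ref{p:dim}, Corollary \ref{c:ext} applies to the modules $W(\bom)$. In degrees $0$ and $1$ the groups computed there are also those of the finite-dimensional category. We do not compare the two categories in higher degrees.

\subsection{Two Loop Variables}

Finally, we show that Theorem \ref{t:conj}(a) does not extend to the hyper multiloop algebras of \cite{BC}. Take $\lie{sl}_2\otimes\mathbb C[t_1^{\pm1},t_2^{\pm1}]$, whose integral form is generated by the divided powers of $x^\pm\otimes m$ for Laurent monomials $m$. The Weyl module of highest weight $n$ at the point $(1,1)$ is the universal finite-dimensional module generated by a highest-weight vector on which the Cartan part acts as in the evaluation module of highest weight $n$ at $(1,1)$.

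Take $n=p$, and let $\lie m$ be the maximal ideal of the point. In characteristic zero, $x^-\otimes\lie m^p$ kills the generator \cite{FeL}. So the space of weight $p-2$ has dimension at most $p(p+1)/2$, which is less than $p^2$.

\begin{prop}
Over $\mathbb F$, the space of weight $p-2$ in this Weyl module has dimension at least $p^2$.
\end{prop}

\begin{proof}
Let $C=\mathbb F[t_1,t_2]/(t_1^p-1,t_2^p-1)$. This algebra has dimension $p^2$, and the $p$-th power of each of its elements lies in $\mathbb F$. The hyperalgebra acts on the $p$-th tensor power of $C^2$ over $C$, with $(x^\pm\otimes m)^{(k)}$ acting as $m^k(x^\pm)^{(k)}$. Let $M$ be the $\mathbb F$-span of the vectors $y^{\otimes p}$, $y\in C^2$. For $c\in\mathbb F$, the operator $\sum_kc^k(x^\pm\otimes m)^{(k)}$ is the $p$-th tensor power of an element of $SL_2(C)$, so it preserves $M$. Since $\mathbb F$ is infinite, $M$ is a submodule.

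Let $v=(1,0)^{\otimes p}$. The coefficient of $v$ in $(y_1,y_2)^{\otimes p}$ is $y_1^p\in\mathbb F$, so the space of weight $p$ in $M$ is $\mathbb Fv$. Applying the map $C\to\mathbb F$, $t_1,t_2\mapsto1$, shows that the Cartan part acts on $v$ as in the evaluation module. Thus $v$ generates a quotient of the Weyl module. This quotient contains the vectors $(x^-\otimes m)v=m\,x^-v$, which span a space of dimension $p^2$.
\end{proof}

\end{document}
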